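\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title[Non-rigid families of surfaces in $\Ps^3$]{Zuo's conjecture on non-rigid families of surfaces in $\Ps^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Zuo states that every member of a non-rigid family of smooth complex surfaces in $\Ps^3$ is, in suitable coordinates, given by an equation $F(x_1,x_2)+G(y_1,y_2)=0$. Viehweg and Zuo showed that such equations do give non-rigid families. We prove the conjecture in every degree.
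\end{abstract}

\maketitle

\section{Introduction}
Zuo proposed in \cite{ZuoHiggs} and \cite[Section 7.3]{ZuoHodge} that all non-rigid families of smooth surfaces in $\Ps^3$ come from sums of two binary forms. We refer to this statement as Zuo's conjecture. To make it precise, let $M_d$ be the coarse moduli space of smooth complex surfaces of degree $d\geq 3$ in $\Ps^3$, up to projective equivalence. All base varieties will be smooth, connected and quasi-projective. A non-isotrivial family over $T_1$ is \emph{non-rigid} if it extends to a family over a product $T_1\times T_2$ whose map to $M_d$ does not factor through $T_1$.

By Arakelov's theorem \cite{Ara}, non-isotrivial families of curves of genus at least two are rigid. This fails in higher dimension. Rigidity was studied by Hodge theory in \cite{Fal,Pet}, and for K3 surfaces in \cite{SZ}. Viehweg and Zuo \cite{VZ} gave sufficient conditions for a family of hypersurfaces to be rigid, and they found the non-rigid families $F_s(x_1,x_2)+G_t(y_1,y_2)=0$. More recent work concerns the distribution of non-rigid families in moduli spaces \cite{CHSZ}, finiteness for Hodge generic families of hypersurfaces \cite{ELT}, and a rigidity criterion for Calabi--Yau families in terms of a singular fibre \cite{SYZ}. These results do not determine the equations of a non-rigid family, and we are not aware of a proof of the conjecture for any $d\geq 4$. Our result is the following.

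\begin{theorem}\label{thmMain}
Let $\mathcal{X}\to T_1\times T_2$ be a family of smooth surfaces of degree $d\geq 3$ in $\Ps^3$. Suppose that the map $T_1\times T_2\to M_d$ factors through neither projection. Then $d\geq 4$, and after replacing $T_1$ and $T_2$ by finite \'etale covers there are morphisms $s\mapsto [F_s]$ and $t\mapsto [G_t]$ from $T_1$ and $T_2$ to the moduli space of binary forms of degree $d$ with distinct roots, such that every fibre $X_{s,t}$ is projectively equivalent to
\[ F_s(x_1,x_2)+G_t(y_1,y_2)=0.\]
In particular, a non-isotrivial family is rigid as soon as one of its fibres has no equation of this shape.
\end{theorem}

Let $J$ be the Jacobian ideal of a fibre, and let $\xi$ and $\eta$ be forms of degree $d$ representing the Kodaira--Spencer classes in the two directions. As in \cite{VZ}, we start from Deligne's decomposition of a variation of Hodge structure on a product. It gives the relation
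\[ (J:\xi\eta)=(J:\xi)+(J:\eta) \]
between three Artinian Gorenstein ideals. Our main step is to deduce from this relation alone that all three ideals are complete intersections. Gorenstein ideals containing $J$ are a standard tool in Noether--Lefschetz theory, see for example \cite{Voi}, where one has a strong bound on their Hilbert functions. We have no such bound. We use instead that the second exterior power of a Gorenstein ideal of codimension four is self-dual.

The complete intersections split the four coordinates into two pairs. Their generators also provide vector fields of low degree which are tangent to the family. By studying the brackets of these vector fields we show that the equation has no mixed terms.

Section~\ref{secDeligne} contains the Hodge theory. In Section~\ref{secGor} we collect some facts on Artinian Gorenstein algebras in four variables, and in Section~\ref{secCI} we use them to obtain the complete intersections. Theorem~\ref{thmMain} is proved in Section~\ref{secPf}.

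\section{Deligne's decomposition}\label{secDeligne}

A family of smooth surfaces over $T$ is a closed subscheme of $\Ps(E)$, with $E$ a vector bundle of rank four, which is smooth over $T$ and whose fibres are surfaces of degree $d$.

In this section $T=T_1\times T_2$ is a product of two affine curves, with local coordinates $s$ and $t$. The equation of the family is a section of $\Sym^dE\otimes L$ for some line bundle $L$. The class of $L$ in $H^2(T,\Z/d)=H^1(T_1,\Z/d)\otimes H^1(T_2,\Z/d)$ vanishes after a finite \'etale cover of $T_1$, and then $L$ is a $d$-th power. We pass to this cover and twist $E$, so that the equation becomes a section $f$ of $\Sym^d E$.

In a local frame $f$ is an element of a polynomial ring $S$ in four variables, depending holomorphically on $(s,t)$. Subscripts $s$ and $t$ will now denote partial derivatives. Let $J$ be the Jacobian ideal of $f$ and let $R=S/J$. The classes $\xi,\eta\in R_d$ of $f_s$ and $f_t$ do not depend on the frame. We set
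\[ I_A=(J:\xi),\quad I_B=(J:\eta),\quad I_C=(J:\xi\eta),\]
and write $A,B,C$ for the corresponding quotients of $S$.

\begin{theorem}[{Deligne \cite[1.12, 1.13]{Del}}]\label{thmDel}
A polarizable complex variation of Hodge structure on a smooth connected quasi-projective variety is a direct sum of polarizable variations with irreducible underlying local systems. An irreducible local system underlies at most one polarizable variation, up to a shift of the Hodge types.
\end{theorem}

An irreducible local system on $T_1\times T_2$ is an external product $V\boxtimes W$ of irreducible local systems. If it underlies a polarizable variation, then so do $V$ and $W$, by Theorem~\ref{thmDel} applied to the slices. By uniqueness, every polarizable variation on $T_1\times T_2$ is therefore a direct sum of external products $V_i\boxtimes W_i$ of variations.

We apply this to $d$ variations: the primitive second cohomology of $f=0$, and the $d-1$ eigenspaces of the covering group on the third cohomology of $f+z^d=0$ in $\Ps^4$. By Griffiths \cite{Gri} their Hodge bundles are the $R_k$, each occurring once. A form $g$ of degree $k$ corresponds to the residue $[g]$ of
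\[ (-1)^q(q-1)!\,\frac{g\,\Omega_{\Ps^3}}{f^q}\qquad\text{or}\qquad (-1)^q(q-1)!\,\frac{gz^j\,\Omega_{\Ps^4}}{(f+z^d)^q},\]
according to whether $k+4=qd$, or $k+j+5=qd$ with $0\leq j\leq d-2$. Each variation accounts for one residue class of $k$ modulo $d$. The Gauss--Manin derivative of $[g]$ with respect to $s$ is $[g_s]+[gf_s]$, and $[u(f)]=-[\dv u]$ for every homogeneous polynomial vector field $u$. In particular, the two components of the Higgs field are multiplication by $\xi$ and by $\eta$.

\begin{corollary}\label{corSum}
At every point of $T_1\times T_2$ we have $I_C=I_A+I_B$, and if $\xi\neq0$ and $\eta\neq 0$ then $\xi\eta\neq 0$. The Hilbert function of $A$ depends only on $s$, and that of $B$ only on $t$.
\end{corollary}

\begin{proof}
We have $R=\bigoplus_i \mathrm{Gr}\,V_{i}\otimes \mathrm{Gr}\,W_{i}$, where the first factors are taken at $s$ and the second at $t$. Here $\xi$ acts through the Higgs fields of the $V_i$, and $\eta$ through those of the $W_i$. For linear maps $\alpha$ on $V$ and $\beta$ on $W$ one has $\ker(\alpha\otimes\beta)=\ker\alpha\otimes W+V\otimes\ker\beta$. This gives the first claim. Since $R_0$ is one-dimensional, the element $1$ is a pure tensor in one summand, which gives the second. The last claim is clear from the decomposition.
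\end{proof}

Suppose now that the Hilbert functions of $A$ and $B$ are constant, and let $k\leq d-2$. For a local section $g$ of $(I_A)_k$ write $gf_s=u(f)$, and let
\[ \sigma(g)=g_s-\dv u\in A_k.\]

\begin{corollary}\label{corSigma}
The map $\sigma$ is linear over functions of $(s,t)$. If $\sigma(g)\in I_BA$, then $\sigma(g)\in\sigma((I_A\cap I_B)_k)$.
\end{corollary}

\begin{proof}
Since $k<d$, the bundle $R_k=S_k$ is the smallest nonzero step of the Hodge filtration of its variation. Hence it is a direct sum of bundles $V_i^0\boxtimes W_i^0$, where $V_i^0$ and $W_i^0$ are the smallest nonzero steps for $V_i$ and $W_i$. Let $K_i\subset V_i^0$ and $K_i'\subset W_i^0$ be the kernels of the Higgs fields. Then
\[ (I_A)_k=\bigoplus K_i\boxtimes W_i^0,\qquad (I_B)_k=\bigoplus V_i^0\boxtimes K_i'.\]
The Gauss--Manin derivative of $[g]$ is $[g_s-\dv u]$. Therefore $\sigma=\bigoplus\sigma_i\otimes 1$, where $\sigma_i\colon K_i\to V_i^0/K_i$ is the linear map induced by the connection of $V_i$. The image of $\sigma$ meets $I_BA$ in $\bigoplus\sigma_i(K_i)\otimes K_i'$, and this is the image of $(I_A\cap I_B)_k$.
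\end{proof}

\section{Artinian Gorenstein algebras in four variables}\label{secGor}

In this section and the next, $S$ is a polynomial ring over $\C$ in four variables, with homogeneous maximal ideal $\fm$. All ideals and homomorphisms are homogeneous. Tensor products, exterior and symmetric powers and $\Tor$ are taken over $S$.

Let $Q=S/I$ be Artinian Gorenstein of socle degree $c-4$. Then $Q$ is self-injective, $\Tor_1(Q,Q)=I/I^2$ and $\Tor_4(Q,Q)\cong Q(-c)$. After fixing the last isomorphism, the product of the algebra $\Tor(Q,Q)$ gives a map
\[ \theta_Q\colon\Lambda^4I\to Q\]
of degree $-c$. Let $\Sigma(I)$ be the kernel of the multiplication map $\Sym^2I\to S$. As in \cite{SV}, we have
\begin{equation}\label{eqTor}
\Tor_2(Q,Q)=\ker(I\otimes I\to S)=\Lambda^2I\oplus\Sigma(I).
\end{equation}
Here $g\wedge g'$ stands for $g\otimes g'-g'\otimes g$. Up to a universal sign, it is the product of the classes of $g$ and $g'$ in $\Tor_1(Q,Q)$.

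The next statement follows from the self-duality of resolutions due to Buchsbaum and Eisenbud \cite{BE}. See \cite{VV} for related results in codimension four.

\begin{proposition}\label{prpDual}
The product identifies $\Tor_2(Q,Q)$ with its $Q$-dual, up to a shift of degrees by $c$, and the decomposition \eqref{eqTor} is orthogonal. In particular, every homomorphism $\Lambda^2I\to Q$ of degree $-k$ equals $\theta_Q(z\wedge\cdot)$ for a unique $z\in(\Lambda^2I)_{c-k}$.
\end{proposition}

\begin{proof}
Let $P$ be the minimal free resolution of $Q$. Lift the multiplication of $Q$ to a chain map $P\otimes P\to P$. By averaging we may take it to be graded commutative. Its component in $P_4=S(-c)$ is a perfect pairing on $P$, see \cite{BE}. Hence the complex $P\otimes Q$ is self-dual over $Q$. As $Q$ is self-injective, so is its homology.

Let $\tau$ be the automorphism of the algebra $\Tor(Q,Q)=H(P\otimes P)$ which exchanges the two factors, with the usual signs. The pairing identifies $P\otimes P$ with a shift of $\Hom(P,P)$, and the generator of $\Tor_4(Q,Q)$ with the identity of $P$. So this generator is the tensor dual to a graded symmetric pairing of even degree, and it is fixed by $\tau$. It follows that the two eigenspaces of $\tau$ on $\Tor_2(Q,Q)$ are orthogonal.

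The inclusion of $\Tor_2(Q,Q)$ in $I\otimes I$ is induced by the projection of $(P\otimes P)_2$ to $P_1\otimes P_1$. Thus $\tau$ acts by $g\otimes g'\mapsto -g'\otimes g$, and its eigenspaces are $\Lambda^2I$ and $\Sigma(I)$.
\end{proof}

\begin{lemma}\label{lemCramer}
For every homomorphism $\varphi\colon I\to Q$, the alternating $5$-form $\varphi\wedge\theta_Q$ on $I$ is zero.
\end{lemma}

\begin{proof}
The algebra $(S\ltimes Q)/\{(g,-\varphi(g))\mid g\in I\}$ is a square-zero extension of $Q$ by $Q$. Tensor this extension with a commutative differential graded algebra resolution of $Q$. The connecting homomorphism is then a derivation of $\Tor(Q,Q)$ of homological degree $-1$, which equals $\varphi$ on $\Tor_1(Q,Q)$. Apply it to a product of five elements of $\Tor_1(Q,Q)$, and use that $\Tor_5(Q,Q)=0$.
\end{proof}

\begin{lemma}\label{lemUnit}
Let $g_1,\dots,g_4\in I$ be forms such that $\theta_Q(g_1\wedge\dots\wedge g_4)$ is a nonzero constant. Then $I=(g_1,\dots,g_4)$.
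\end{lemma}

\begin{proof}
The product of the $g_i$ remains nonzero in $\Tor_4(Q,\C)$. Let $z_1,\dots,z_4$ be coordinates and write $g_i=\sum h_{ij}z_j$. In the Koszul homology of $Q$ this product is $\det(h_{ij})$. If the $g_i$ had a common zero in $\Ps^3$, we could choose the coordinates and the $h_{ij}$ so that one column vanishes. Hence the $g_i$ form a regular sequence.

We finish by comparing socle degrees, as in \cite[Lemma 3.4]{Klo}. Since $\sum\deg g_i=c$, the Gorenstein algebra $S/(g_1,\dots,g_4)$ has socle degree $c-4$. Its surjection onto $Q$ is therefore injective on the socle, and so it is injective.
\end{proof}

We will also use the following classical fact, in two and in four variables.

\begin{lemma}[{\cite[Corollary 2.3.10]{BH}}]\label{lemDet}
Let $g$ and $h$ be regular sequences of $n$ forms of positive degree in $n$ variables, and suppose that $g=Mh$ for a matrix $M$ of forms. Then $\det M$ generates $((g):(h))/(g)$. In particular, $\det M\notin(g)$.
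\end{lemma}

\section{The Gorenstein algebras associated to $\xi$ and $\eta$}\label{secCI}

Let $e=d-1$. In this section $J\subset S$ is any ideal generated by a regular sequence of four forms of degree $e$, and $\xi,\eta$ are forms of degree $e+1$. We define $R,I_A,I_B,I_C,A,B,C$ as in Section~\ref{secDeligne}, and we assume that
\[ \xi\eta\notin J\qquad\text{and}\qquad I_C=I_A+I_B.\]
The algebras $A$ and $B$ are Gorenstein of socle degree $3e-5$, and $C$ is Gorenstein of socle degree $2e-6$. In particular, $e\geq 3$. Taking annihilators in $R$ gives
\begin{equation}\label{eqCap}
\xi R\cap\eta R=\xi\eta R.
\end{equation}

\begin{proposition}\label{prpCI}
There are forms $a_1,a_2,b_1,b_2$ and a basis $f_1,\dots,f_4$ of $J_e$ such that $f_1,f_2\in(a_1,a_2)$, $f_3,f_4\in(b_1,b_2)$,
\[ I_A=(a_1,a_2,f_3,f_4),\qquad I_B=(f_1,f_2,b_1,b_2),\]
and $\deg a_1+\deg a_2=\deg b_1+\deg b_2=e-1$.
\end{proposition}

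We need a construction and four lemmas. We will use freely that all syzygies of a basis of $J_e$ are Koszul syzygies. In particular, their coefficients lie in $J$.

\begin{construction}
Fix a basis $f_1,\dots,f_4$ of $J_e$. For $a\in I_A$ and $b\in I_B$ write
\[ \xi a=\sum u_i(a)f_i,\qquad \eta b=\sum v_i(b)f_i.\]
The forms $u_i(a)$ and $v_i(b)$ have degrees $\deg a+1$ and $\deg b+1$, and they are unique modulo $J$. For $n\in I_A\cap I_B$ we have $\sum(\eta u_i(n)-\xi v_i(n))f_i=0$. By \eqref{eqCap} there is a unique $\lambda_i(n)\in C$ with
\[ \eta u_i(n)=\xi v_i(n)=\lambda_i(n)\xi\eta\quad\text{in }R.\]
This defines homomorphisms $\lambda_i\colon I_A\cap I_B\to C$ of degree $-e$, and
\begin{equation}\label{eqLambda}
\lambda_i(f_j)=\delta_{ij},\qquad\lambda_i(I_AI_B)=0,\qquad v_i(n)\equiv\lambda_i(n)\eta\bmod I_A.
\end{equation}
\end{construction}

\begin{lemma}\label{lemSym}
We have $\Sigma(I_C)_{e-2}=0$.
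\end{lemma}

\begin{proof}
Let $a_0\in I_A$ and $b_0\in I_B$ be nonzero forms of the smallest possible degrees $\alpha$ and $\beta$.

We first claim that $a_0$ divides every $a\in I_A$ for which the least common multiple of $a$ and $a_0$ has degree at most $e-2$. Write this multiple as $ga=g'a_0$, with $g$ and $g'$ coprime. The forms $gu_i(a)-g'u_i(a_0)$ are the coefficients of a syzygy and have degree less than $e$, so they vanish. Hence $g$ divides $a_0$ and all $u_i(a_0)$. Then $a_0/g\in I_A$, so $g$ is constant. This proves the claim.

By the claim and its analogue for $I_B$, every element of $I_C$ of degree at most $(e-2)/2$ lies in $(a_0,b_0)$. Thus every element of $(\Sym^2I_C)_{e-2}$ has the form $a_0\cdot c+b_0\cdot c'$ with $c,c'\in I_C$. If $\alpha$ or $\beta$ exceeds $(e-2)/2$, then one of the two terms can be omitted and the lemma is clear. If $\alpha=\beta=(e-2)/2$, then $(\Sym^2I_C)_{e-2}$ is spanned by the symmetric square of a space of forms of dimension at most two, and this injects into $S$.

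In the remaining case $\alpha+\beta\leq e-3$. Let $g$ be the greatest common divisor of $a_0$ and $b_0$, and write $a_0=gh$. Then $hb_0\in I_A\cap I_B$ has degree less than $e$, so \eqref{eqLambda} gives $hv_i(b_0)\in I_A$. Both $a_0$ and $hv_i(b_0)$ divide $a_0v_i(b_0)$, which has degree $\alpha+\beta+1\leq e-2$. By the claim, $g$ divides every $v_i(b_0)$. Hence $b_0/g\in I_B$, and $g$ is constant. If now $a_0c+b_0c'=0$ in $S$, then $c=rb_0$ and $c'=-ra_0$ for some $r$. So $a_0\cdot c+b_0\cdot c'=0$ in $\Sym^2I_C$.
\end{proof}

\begin{lemma}\label{lemSplit}
There are homomorphisms $\varphi_i\colon I_A\to C$ and $\psi_i\colon I_B\to C$ of degree $-e$ such that $\lambda_i=\varphi_i+\psi_i$ on $I_A\cap I_B$.
\end{lemma}

\begin{proof}
The sequence $0\to I_A\cap I_B\to I_A\oplus I_B\to I_C\to 0$, in which the first map is the diagonal, gives an exact sequence
\[ \Tor_2(C,C)=\Tor_1(I_C,C)\xrightarrow{\ \partial\ }(I_A\cap I_B)\otimes C\to(I_A\oplus I_B)\otimes C.\]
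For $a,a'\in I_A$ and $b,b'\in I_B$ we have $\partial(a\wedge a')=\partial(b\wedge b')=0$ and $\partial(a\wedge b)=\pm ab$. Hence $\lambda_i\partial$ vanishes on $\Lambda^2I_C$. By Proposition~\ref{prpDual}, with $c=2e-2$, it is the product with an element of $\Sigma(I_C)_{e-2}$. So $\lambda_i\partial=0$ by Lemma~\ref{lemSym}. Therefore $\lambda_i$ is defined on a submodule of $(I_A\oplus I_B)\otimes C$. It extends to the whole module because $C$ is self-injective.
\end{proof}

The next lemma is an instance of the theory of quasi-complete intersections \cite{AHS}. We give a direct proof, using Tate's adjunction of variables \cite{Tate}.

\begin{lemma}\label{lemTwo}
The ideal $I_C/I_B$ of $B$ is not principal.
\end{lemma}

\begin{proof}
This ideal is the annihilator of $\xi$ in $B$. It is nonzero, since $B$ and $C$ have different socle degrees. Suppose that it is generated by a form $a\in I_A$. As $B$ is Gorenstein, the annihilator of $a$ is then $\xi B$. Hence
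\[ \cdots\xrightarrow{\ a\ }B\xrightarrow{\ \xi\ }B\xrightarrow{\ a\ }B\]
is a resolution of $C$.

Let $\mathcal B$ be a commutative differential graded algebra with $\mathcal B_0=S$ which is an $S$-free resolution of $B$. Since $\xi a\in\fm J\subset\fm I_B$, there is a $z\in\fm\mathcal B_1$ with boundary $\xi a$. Adjoin a variable $X$ of degree one with boundary $a$, and a variable $Y$ of degree two with boundary $\xi X-z$. Then $\mathcal B[X,Y]$ is quasi-isomorphic to $B[X,Y]$, which is isomorphic to the complex above. So $\mathcal B[X,Y]$ is an $S$-free resolution of $C$. Modulo $\fm$ the boundaries of $X$ and $Y$ vanish. Hence $Y^k$ gives a nonzero class in $\Tor_{2k}(C,\C)$ for every $k$, which is impossible.
\end{proof}

\begin{lemma}\label{lemKey}
Suppose that $\varphi_3,\varphi_4\colon I_A\to C$ are any homomorphisms of degree $-e$ with $\varphi_k(f_j)=\delta_{kj}$ for $k=3,4$ and all $j$. Then $I_A=(a_1,a_2,f_3,f_4)$ for some forms $a_1,a_2$ with $\deg a_1+\deg a_2=e-1$.
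\end{lemma}

\begin{proof}
Let $\Phi=\varphi_3\wedge\varphi_4\colon\Lambda^2I_A\to C$. For $b,b'\in I_B$ the forms $b'v_i(b)-bv_i(b')$ are the coefficients of a syzygy. So there is a skew-symmetric matrix $\pi(b,b')$ with
\begin{equation}\label{eqPi}
b'v_i(b)-bv_i(b')=\sum_j\pi_{ij}(b,b')f_j.
\end{equation}
Modulo $I_B$ this matrix is independent of all choices, and it is bilinear and alternating in $b,b'$.

\emph{Step 1.} There is a homomorphism $\Psi\colon\Lambda^2I_C\to C$ of degree $1-e$ with
\[ \Psi(a\wedge g)=\Phi(a\wedge\eta g),\qquad\Psi(b\wedge b')=\pi_{34}(b,b')\]
for $a\in I_A$, $g\in I_C$ and $b,b'\in I_B$.

Indeed, $\eta I_C\subset I_A$, so these formulas define a map on $\Lambda^2(I_A\oplus I_B)$. It descends to $\Lambda^2I_C$ provided that $\Phi(n\wedge\eta b)=\pi_{34}(n,b)$ in $C$ for all $n\in I_A\cap I_B$ and $b\in I_B$. Lift $\lambda_i(n)$ to $S$. By \eqref{eqLambda} and \eqref{eqPi} we have
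\[ \lambda_i(n)\sum_jv_j(b)f_j-v_i(b)n\equiv\sum_j\pi_{ij}(n,b)f_j\mod I_AI_B.\]
Let $k\in\{3,4\}$. Both $\lambda_k$ and $\varphi_k$ vanish on $I_AI_B$, and applying them gives
\[ \pi_{ik}(n,b)=\lambda_i(n)v_k(b)-\lambda_k(n)v_i(b)=\lambda_i(n)v_k(b)-\varphi_k(n)v_i(b).\]
Thus $\lambda_k(n)v_i(b)=\varphi_k(n)v_i(b)$ for all $i$, and
\[ \pi_{34}(n,b)=\varphi_3(n)v_4(b)-\varphi_4(n)v_3(b)=\Phi(n\wedge\eta b).\]

\emph{Step 2.} We compare $\theta_C$ with $\theta_A$. Lift $A\to C$ to a map between the minimal resolutions, and take its transpose with respect to the pairings in the proof of Proposition~\ref{prpDual}. The transpose lifts the injection $\Ext^4_S(C,S)\to\Ext^4_S(A,S)$. This is a map $C\to A$ whose image is the annihilator $\eta A$ of $I_C$. After rescaling $\theta_C$, it is multiplication by $\eta$. The induced map
\[ \eta_*\colon\Tor_2(C,C)\to\Tor_2(A,C)=\ker(I_A\otimes I_C\to S)\]
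is therefore adjoint to the natural map in the other direction. It is given by multiplication by $\eta$ on the first tensor factor. Hence
\begin{align*}
\eta_*(a\wedge g)&=a\otimes\eta g-\eta g\otimes a,\\
\eta_*(b\wedge b')&=\sum_if_i\otimes\bigl(b'v_i(b)-bv_i(b')\bigr)=\sum_{i,j}\pi_{ij}(b,b')\,f_i\otimes f_j.
\end{align*}
These are the images of the elements $a\wedge\eta g$ and $\sum_{i<j}\pi_{ij}(b,b')f_i\wedge f_j$ of $\Lambda^2I_A$. We conclude that for every $z\in\Lambda^2I_C$ there is a $z'\in\Lambda^2I_A$ such that, in $C$,
\begin{equation}\label{eqAdj}
\Psi(z)=\Phi(z'),\qquad\theta_C(a\wedge a'\wedge z)=\theta_A(a\wedge a'\wedge z')\quad\text{for all }a,a'\in I_A.
\end{equation}

\emph{Step 3.} Let $I'=\ker\varphi_3\cap\ker\varphi_4$. Then $I_A=I'+(f_3,f_4)$, so $I'$ surjects onto $I_C/I_B$. By Lemma~\ref{lemTwo} there are forms $a_1,a_2\in I'$ which are linearly independent in $I_C/\fm I_C$.

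Consider the $C$-valued $2$-form $\tau=\theta_A(a_1\wedge a_2\wedge\cdot)$ on $I_A$. We apply Lemma~\ref{lemCramer} to the composite of $\varphi_k$ with the injection $\eta\colon C\to A$. This gives $\varphi_3\wedge\tau=\varphi_4\wedge\tau=0$. Contracting with $f_3$ and $f_4$, we find $\tau=p\,\Phi$, where $p$ is the class in $C$ of $\theta_A(a_1\wedge a_2\wedge f_3\wedge f_4)$. Now \eqref{eqAdj} yields
\[ \theta_C(a_1\wedge a_2\wedge\cdot)=p\,\Psi.\]

By Proposition~\ref{prpDual} we have $\Psi=\theta_C(z_0\wedge\cdot)$ for some $z_0\in(\Lambda^2I_C)_{e-1}$, and $a_1\wedge a_2=pz_0$. Since $a_1\wedge a_2\notin\fm\Lambda^2I_C$, the element $p$ is a nonzero constant and $\deg a_1+\deg a_2=e-1$. Lemma~\ref{lemUnit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prpCI}]
The matrices $(\varphi_i(f_j))$ and $(\psi_i(f_j))$ from Lemma~\ref{lemSplit} have entries in $\C$, and their sum is the identity. By symmetry we may assume that the first has rank at least two. After taking linear combinations of the $\varphi_i$ and changing the basis of $J_e$, we can apply Lemma~\ref{lemKey}. So $I_A=(a_1,a_2,f_3,f_4)$. By subtracting combinations of $f_3,f_4$ from $f_1,f_2$ we arrange that $f_1,f_2\in(a_1,a_2)$.

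Apply Lemma~\ref{lemSplit} again, to this new basis. A homomorphism of degree $-e$ vanishes on $a_1,a_2$, and hence on $f_1,f_2$. Therefore $\psi_k(f_j)=\delta_{kj}$ for $j,k\in\{1,2\}$. By subtracting combinations of $f_1,f_2$ from $f_3,f_4$ we arrange that $\psi_1$ and $\psi_2$ vanish on $f_3$ and $f_4$. Lemma~\ref{lemKey}, with the roles of $A$ and $B$ exchanged, gives $I_B=(f_1,f_2,b_1,b_2)$. The common kernel of $\psi_1$ and $\psi_2$ on $(I_B)_e$ is $(b_1,b_2)_e$, so this space contains $f_3$ and $f_4$.
\end{proof}

\section{Proof of the Theorem}\label{secPf}

We return to a family over a product of two affine curves, as in Section~\ref{secDeligne}. Assume that neither $\xi$ nor $\eta$ vanishes identically. By Corollary~\ref{corSum} we can remove finitely many points from $T_1$ and $T_2$ so that the Hilbert functions of $A$ and $B$ are constant. Then Proposition~\ref{prpCI} applies at every point, and $d\geq 4$.

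The degrees $\alpha_1\leq\alpha_2$ of $a_1,a_2$ and the degrees $\beta_1\leq\beta_2$ of $b_1,b_2$ are constant. They are positive and satisfy $\alpha_1+\alpha_2=\beta_1+\beta_2=e-1$. The ideals $(a)=(a_1,a_2)$ and $(b)=(b_1,b_2)$ are generated by the elements of $I_A$ and $I_B$ of degree less than $e$, and their graded pieces form algebraic vector bundles. We obtain a decomposition $E^\vee=K_A\oplus K_B$ into subbundles of rank two, where
\[ K_A=\{p\mid\partial_pf\in(a)\},\qquad K_B=\{p\mid\partial_pf\in(b)\}.\]
We will only use local coordinates $x=(x_1,x_2)$, $y=(y_1,y_2)$ in which $K_A$ is spanned by the $\partial_{x_i}$ and $K_B$ by the $\partial_{y_i}$. We write $f_x$ and $f_y$ for the two columns of partial derivatives. The coefficients of all forms are holomorphic functions of $(s,t)$, and such functions are called \emph{scalars}.

Theorem~\ref{thmMain} will be deduced from the following statement.

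\begin{proposition}\label{prpSplit}
We have $f=F(x)+G(y)$. The isomorphism class of $F$ does not depend on $t$, and that of $G$ does not depend on $s$.
\end{proposition}

We need one consequence of Arakelov's theorem. Recall that for a smooth plane curve $g=0$ of degree $d\geq 4$, the degree $d$ part of the Jacobian ring injects into the space of first order deformations of the curve.

\begin{lemma}\label{lemAra}
Let $g=0$ be an algebraic family of smooth plane curves of degree $d\geq 4$ over $T_1\times T_2$. If $g_t$ is not in the Jacobian ideal of $g$ at some point, then $g_s$ is in this ideal at every point.
\end{lemma}

\begin{proof}
For general $s$ the family over $\{s\}\times T_2$ is not isotrivial. By \cite{Ara} there are only finitely many non-isotrivial families of curves of this genus over $T_2$. Hence the map to the moduli space of curves does not depend on $s$.
\end{proof}

\begin{construction}
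Locally on the base write $f_x=Ma$ and $f_y=Nb$, with $2\times 2$ matrices $M$ and $N$ of forms. By Lemma~\ref{lemDet}, $\det M$ generates $(J:I_A)/J=\xi R$, and likewise $\det N$ generates $\eta R$. After rescaling $a_2$ and $b_2$ we may take $\xi=\det M$ and $\eta=\det N$ as representatives. There are then vector fields $\nabla_s$ and $\nabla_t$, which differ from $\partial_s$ and $\partial_t$ by linear vector fields in $x,y$, such that
\[ \nabla_sf=\xi,\qquad\nabla_tf=\eta.\]
Put
\[ D_i=a_i\nabla_s-\sum_k\adj(M)_{ik}\,\partial_{x_k},\qquad D'_j=b_j\nabla_t-\sum_k\adj(N)_{jk}\,\partial_{y_k}.\]
These vector fields annihilate $f$, and
\begin{equation}\label{eqHam}
a_2D_1-a_1D_2=f_{x_1}\partial_{x_2}-f_{x_2}\partial_{x_1}.
\end{equation}
The analogous identity holds for the $D'_j$. Since $\alpha_i+1<e$, there is only one homogeneous vector field $w$ in $x,y$ with $a_if_s=w(f)$. Hence $D_i$ depends only on $a_i$ and not on the coordinates $x,y$.

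Let $\omega$ be the $1$-form which agrees with $df$ on $\nabla_s,\partial_{x_1},\partial_{x_2}$ and vanishes on $\nabla_t,\partial_{y_1},\partial_{y_2}$. It vanishes on all $D_i$ and $D'_j$.
\end{construction}

Each of the following lemmas has a counterpart in which the two factors of the base are exchanged.

\begin{lemma}\label{lemBracket}
Suppose that $\alpha_i+\beta_j\leq e-1$. Then we can write $D_i(b_j)=\sum g_kb_k$ and $D'_j(a_i)=\sum h_ka_k$ with forms $g_k,h_k$. For any such expressions,
\[ [D_i,D'_j]=\sum g_kD'_k-\sum h_kD_k+H,\]
where $H$ is a scalar combination of the fields $f_z\partial_{z'}-f_{z'}\partial_z$ with $z,z'\in\{x_1,x_2,y_1,y_2\}$. If $\alpha_i+\beta_j<e-1$, then $H=0$.
\end{lemma}

\begin{proof}
The bracket annihilates $f$. It is the sum of $D_i(b_j)\partial_t-D'_j(a_i)\partial_s$ and a vector field in $x,y$. Hence $D_i(b_j)\eta=D'_j(a_i)\xi$ in $R$. This element has degree less than $2d$, so it is zero by \eqref{eqCap}. Thus $D_i(b_j)\in I_B$ and $D'_j(a_i)\in I_A$, and both have degree less than $e$. The difference $H$ is now a syzygy of the partial derivatives of $f$, with coefficients of degree $\alpha_i+\beta_j+1\leq e$.
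\end{proof}

\begin{lemma}\label{lemShape}
Suppose that $\alpha_i=\alpha_1\leq\beta_1$. Then $a_i$ depends only on $x$, and
\[ D_i=a_i(x)\partial_s-\bigl(U(x)+W(y)\bigr)\cdot\partial_x-a_i(x)\,\ell\cdot\partial_y.\]
Here $\ell$ is a pair of linear forms, and $U$ and $W$ are pairs of forms of degree $\alpha_1+1$. The partial derivatives of $W$ with respect to $y$ are scalar combinations of those $b_j$ which have degree $\alpha_1$. If $W=0$, then $\omega([D_i,\nabla_t])=0$.
\end{lemma}

\begin{proof}
Write $D_i=a_i\partial_s-w\cdot\partial_x-a_i\ell\cdot\partial_y$. Let $\rho_0=\omega([D_i,\nabla_t])$, and let $\rho$ be the column with entries $\rho_k=\omega([D_i,\partial_{y_k}])$. The map $Z\mapsto\omega([D_i,Z])$ is linear over functions on the kernel of $\omega$. Hence $\omega([D_i,D'_j])$ is the $j$-th entry of $\rho_0b-\adj(N)\rho$.

We have $\alpha_i+\beta_j\leq e-1$ for both $j$, so Lemma~\ref{lemBracket} gives
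\[ \rho_0b-\adj(N)\rho=\Gamma f_y=\Gamma Nb.\]
Here the entries of the matrix $\Gamma$ are scalar combinations of $f_{x_1}$ and $f_{x_2}$, and its $j$-th row is zero unless $\alpha_1+\beta_j=e-1$, that is, unless $\beta_{3-j}=\alpha_1$. In particular, $\adj(\Gamma)b$ involves only the $b_j$ of degree $\alpha_1$.

For $2\times2$ matrices we have $\Gamma N=\tr(\Gamma N)-\adj(N)\adj(\Gamma)$. We substitute this and multiply by $N$, which gives
\[ \bigl(\rho_0-\tr(\Gamma N)\bigr)f_y=\eta\bigl(\rho-\adj(\Gamma)b\bigr).\]
As $f_{y_1}$ and $f_{y_2}$ are coprime, there is a form $r$ of degree $\alpha_1$ with
\begin{equation}\label{eqRho}
\rho_0=\tr(\Gamma N)+r\eta,\qquad\rho=\adj(\Gamma)b+rf_y.
\end{equation}
So $\rho_k\in J$. On the other hand, the definition gives $\rho_k\equiv-(\partial_{y_k}a_i)\xi$ modulo $J$. Thus $\partial_{y_k}a_i$ is an element of $I_A$ of degree $\alpha_1-1$, and it is zero. By symmetry, every $b_j$ of degree $\alpha_1$ depends only on $y$.

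We now have $\rho_k=(\partial_{y_k}w)\cdot f_x$. Comparing this with \eqref{eqRho} gives a syzygy with coefficients of degree $\alpha_1<e$, which must be trivial. Hence $r=0$, and the entries of $\partial_{y_k}w$ are scalar combinations of the $b_j$ of degree $\alpha_1$. They do not involve $x$, so $w=U(x)+W(y)$. If $W=0$, then $\adj(\Gamma)b=0$. The products $b_jf_{x_k}$ are linearly independent, so $\Gamma=0$ and $\rho_0=0$.
\end{proof}

\begin{lemma}\label{lemEqual}
If $\alpha_1=\alpha_2=\beta_1=\beta_2$, then $f=F(x)+G(y)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the common value, so that $2\alpha=d-2$. By Lemma~\ref{lemShape} the $a_i$ depend only on $x$ and the $b_j$ only on $y$. We use the map $\sigma$ of Corollary~\ref{corSigma} in degree $2\alpha$. In this degree $I_A$ equals $(a)$, and $I_A\cap I_B$ is spanned by the products $a_ib_j$. Moreover, $(a)$ contains every form in $x$ of degree $2\alpha$.

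The shape of $D_i$ shows that there is a form $r_i(x)$ of degree $\alpha$ such that
\[ \sigma(ga_i)=D_i(g)+r_ig\]
for all $g$ of degree $\alpha$. In $A_{2\alpha}$ this gives
\[ \sigma(b_ja_i)=r_ib_j,\qquad\sigma(x_k^\alpha a_i)=-\alpha x_k^{\alpha-1}W_k,\]
where $W=(W_1,W_2)$ belongs to $D_i$. By Euler's formula $W_k\in I_B$. So Corollary~\ref{corSigma} shows that $x_k^{\alpha-1}W_k$ is a combination of the $r_1b_j$, the $r_2b_j$ and an element of $(a)$. All monomials of such a combination have degree at least $\alpha$ in $x$. Hence $W=0$ for both $D_1$ and $D_2$. By \eqref{eqHam}, $f_x$ does not involve $y$.
\end{proof}

If $\alpha_1=\beta_1$, then Lemma~\ref{lemShape} also applies to $D'_1$, and we write
\[ D'_1=b_1(y)\partial_t-\bigl(U'(y)+W'(x)\bigr)\cdot\partial_y-b_1(y)\,\ell'\cdot\partial_x.\]
From now on $U$, $W$ and $\ell$ belong to $D_1$.

\begin{lemma}\label{lemHalf}
If $\alpha_1=\beta_1<\alpha_2$, then $W$ or $W'$ vanishes identically.
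\end{lemma}

\begin{proof}
Let $\alpha=\alpha_1$, and suppose that $W$ and $W'$ are nonzero near some point. The partial derivatives of $W$ are scalar multiples of $b_1$, and a binary form with proportional partial derivatives is a power of a linear form. So we can choose coordinates in which
\[ a_1=x_1^\alpha,\quad b_1=y_1^\alpha,\quad W=c\,y_1^{\alpha+1},\quad W'=c'x_1^{\alpha+1},\]
with nonzero pairs of scalars $c$ and $c'$.

By Lemma~\ref{lemBracket}, $D'_1(a_1)=-\alpha b_1x_1^{\alpha-1}\ell'_1$ lies in $(a)$. The sequence $a_1,a_2,b_1,b_2$ is regular and $\alpha<\alpha_2$, so $D'_1(a_1)=\kappa'b_1a_1$ for a scalar $\kappa'$. Similarly $D_1(b_1)=\kappa a_1b_1$. As $2\alpha<e-1$, the same lemma gives
\[ [D_1,D'_1]=\kappa a_1D'_1-\kappa'b_1D_1.\]
Apply both sides to $y_k$ and then set $y=0$. The left hand side contributes the term $(\alpha+1)c'_kx_1^\alpha U_1$, and all other terms are scalar multiples of $x_1^{2\alpha+1}$. Hence $U_1$ is a scalar multiple of $x_1^{\alpha+1}$. By symmetry $U'_1$ is a scalar multiple of $y_1^{\alpha+1}$.

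On the line $x_1=y_1=0$, the identity \eqref{eqHam} and its analogue now give
\[ f_{x_1}=-a_2U_2,\qquad f_{x_2}=0,\qquad f_{y_1}=-b_2U'_2,\qquad f_{y_2}=0.\]
Three partial derivatives of a smooth surface cannot vanish on a line, so $U_2(0,1)\neq0$. At the point $o$ given by $x_1=y_1=y_2=0$, the derivatives $f_{x_2},f_{y_1},f_{y_2}$ vanish. So $f$ contains none of the monomials $x_2^d$, $y_1x_2^e$, $y_2x_2^e$. The coefficient of $x_1x_2^{e+\alpha}$ in $D_1f=0$ is then $-eU_2(0,1)$ times the coefficient of $x_1x_2^e$ in $f$. Hence the latter is zero as well. This means that $o$ is a singular point, a contradiction.
\end{proof}

\begin{lemma}\label{lemMain}
If $\alpha_1\leq\beta_1$, $\alpha_1<\alpha_2$ and $W$ vanishes identically, then $f=F(x)+G(y)$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_1$ and $D=D_1$. It suffices to prove the conclusion near one point of the base. We may shrink $T_1$ and pass to finite \'etale covers of $T_1$ and $T_2$.

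\emph{Step 1: a normal form for $D$.} By \eqref{eqHam} we have
\begin{equation}\label{eqfx}
f_{x_1},f_{x_2}\in(a_1,U_1,U_2).
\end{equation}
Since $f_{x_1}$ and $f_{x_2}$ are coprime, the binary forms $a_1,U_1,U_2$ have no common root. Moreover, $f$ is the sum of a form $G(y)$ and terms of degree at least $\alpha+1$ in $x$. As the surface is smooth, $G$ is nonzero and has distinct roots.

By solving a linear differential equation in $s$, we can change the coordinates $y$ so that $\ell$ depends only on $x$. The parts of $Df=0$ of degrees $\alpha$ and $\alpha+1$ in $x$ are then $a_1G_s=0$ and $a_1\ell\cdot G_y=0$. Hence
\[ G_s=0,\qquad D=a_1(x)\partial_s-U(x)\cdot\partial_x.\]
This shape is preserved by changes of the coordinates $x$. Write $f=G+\sum_\nu F_\nu(x)y^\nu$, where the sum runs over the monomials $y^\nu$ of degree less than $d$ whose coefficient is not identically zero. Then $DF_\nu=0$ for each $\nu$.

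\emph{Step 2: the roots of $a_1$.} By solving a linear differential equation in $t$, we can change $x$ so that $\nabla_tx_1$ and $\nabla_tx_2$ depend only on $y$. Write
\[ [\nabla_t,D]=\nabla_t(a_1)\nabla_s+w\cdot\partial_x+w'\cdot\partial_y.\]
Lemma~\ref{lemShape} gives $\nabla_t(a_1)\xi+w\cdot f_x=0$. So $\nabla_t(a_1)$ lies in $(I_A)_\alpha$, and it equals $\kappa a_1$ for a scalar $\kappa$. There is no syzygy with coefficients of degree $\alpha+1<e$. Therefore $[\nabla_t,D]-\kappa D$ is a combination of the $\partial_{y_k}$. Applying this field to $s,x_1,x_2$ and setting $y=0$, we get
\[ \partial_ta_1=\kappa a_1,\qquad\partial_tU=\kappa U.\]

Call a root of $a_1$ \emph{tangent} if it is also a root of $x_1U_2-x_2U_1$. This does not depend on the coordinates. The number of distinct roots and the number of tangent roots are constructible functions on $T_1\times T_2$, and we have just shown that they do not depend on $t$. After shrinking $T_1$ they are constant. The roots then form a finite \'etale cover of $T_1\times T_2$, in which the tangent roots are a union of components. Such a cover is split by a product of finite \'etale covers of $T_1$ and $T_2$.

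We may therefore assume that $a_1$ has a globally defined root, which is tangent everywhere or nowhere. We choose new local coordinates $x$ in which this root is $x_1=0$.

\emph{Step 3: the root is tangent.} In this case
\[ U_1\equiv\gamma_1x_1x_2^\alpha\bmod x_1^2,\qquad U_2\equiv\gamma_2x_2^{\alpha+1}\bmod x_1,\]
for scalars $\gamma_1$ and $\gamma_2\neq 0$. Suppose that $F_\nu$ has degree $k>0$ and vanishes to order exactly $n$ along $x_1=0$. The coefficient of $x_1^n$ in $DF_\nu=0$ gives $\gamma_1n+\gamma_2(k-n)=0$. Hence $n\geq1$, and the ratio $k/n$ is the same for all $\nu$.

The surface is smooth at the point $x_1=y_1=y_2=0$. This forces the coefficient $F_0$, which has degree $d$, to occur with $n=1$. So $k=dn$ for every $\nu$, and $F_0$ is the only term of the sum.

\emph{Step 4: the root is not tangent.} Now $U_1(0,1)\neq0$. We first note that every $F_\nu$ has degree at least three. This is clear for $\alpha\geq2$. If $\alpha=1$ and $F_\nu$ is quadratic, then \eqref{eqfx} gives $F_\nu=\gamma x_1^2$, and $DF_\nu=0$ gives $\gamma U_1(0,1)=0$.

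Let $g(x_2,y)$ be the restriction of $f$ to the plane $x_1=0$. We claim that the curve $g=0$ is smooth. At a singular point we would have $f_{x_2}=f_{y_1}=f_{y_2}=0$, and then $Df=0$ gives $U_1f_{x_1}=0$. If $x_2\neq0$, this implies $f_{x_1}=0$. If $x_2=0$, then $f_{x_1}=0$ by \eqref{eqfx}. In both cases the surface would be singular. So we have an algebraic family of smooth plane curves over $T_1\times T_2$.

Restrict the identities $\nabla_tf=\det N$ and $f_y=Nb$ to $x=0$. The first shows that $G_t\equiv\det N|_{x=0}$ modulo $(G_{y_1},G_{y_2})$. By the second and Lemma~\ref{lemDet}, we get $G_t\notin(G_{y_1},G_{y_2})$. As $g_{x_2}$ vanishes for $x_2=0$, the form $g_t$ is not in the Jacobian ideal of $g$. By Lemma~\ref{lemAra} there are linear forms $l_0,l_1,l_2$ with
\[ g_s=l_0g_{x_2}+l_1g_{y_1}+l_2g_{y_2}.\]

Let $k\geq 3$ be the order of $g-G$ along $x_2=0$. It is finite because $g$ is smooth. Since $G_s=0$, the form $g_s$ is divisible by $x_2^k$. Reducing modulo $x_2^2$ gives $l_1G_{y_1}+l_2G_{y_2}=0$, so $l_1=l_2=0$. Reducing modulo $x_2^k$ then shows that $l_0$ is a multiple of $x_2$. After multiplying $x_2$ by a suitable scalar we may assume that $g_s=0$.

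The field $D$ is transversal to the hypersurface $x_1=0$ where $x_2\neq0$. So a function which is annihilated by $D$ and vanishes on this hypersurface is zero. Let $F$ and $F'$ be two of the $F_\nu$, of degrees $m$ and $m'$. Their restrictions to $x_1=0$ are $\gamma x_2^m$ and $\gamma'x_2^{m'}$, where $\gamma,\gamma'$ are not identically zero and do not depend on $s$. It follows that $(\gamma')^mF^{m'}=\gamma^{m'}(F')^m$. Hence all $F_\nu$ have the same ratio $\partial_{x_1}F_\nu/\partial_{x_2}F_\nu$, and $f_{x_1}/f_{x_2}$ does not involve $y$. Since $f_{x_1}$ and $f_{x_2}$ are coprime, neither of them involves $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prpSplit}]
By symmetry we may assume that $\alpha_1\leq\beta_1$. If $\alpha_1<\beta_1$, then $\alpha_1<\alpha_2$, and $W=0$ by Lemma~\ref{lemShape}. So Lemma~\ref{lemMain} applies. If $\alpha_1=\beta_1<\alpha_2$, then by Lemma~\ref{lemHalf} it applies as well, possibly after exchanging the two factors. The remaining case is Lemma~\ref{lemEqual}. Hence $f=F(x)+G(y)$.

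The forms $F$ and $G$ are the restrictions of $f$ to $K_A$ and $K_B$. So $z^d=F(x)$ and $z^d=G(y)$ are algebraic families of smooth plane curves over $T_1\times T_2$. As in Step~4 above, Lemma~\ref{lemDet} gives $G_t\notin(G_{y_1},G_{y_2})$. By Lemma~\ref{lemAra} we have $G_s\in(G_{y_1},G_{y_2})$ everywhere, so the class of $G$ does not depend on $s$. The same argument applies to $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Now $T_1$ and $T_2$ have arbitrary dimension. Smooth surfaces of degree $d\geq3$ are stable for the action of $\mathrm{PGL}_4$, see \cite[Proposition 4.2]{GIT}. Hence the group scheme of projective automorphisms of the fibres is finite and unramified over $T_1\times T_2$. As the base is normal, the irreducible components which dominate it are finite \'etale covers. After replacing $T_1$ and $T_2$ by finite \'etale covers, these components are sections. Over a dense open set they give all projective automorphisms of the fibres.

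Let $\zeta$ be a primitive $d$-th root of unity. A decomposition $f=F(x)+G(y)$ of the equation of a fibre is the same thing as a linear map which is conjugate to $\diag(1,1,\zeta,\zeta)$ and fixes $f$. Such a map is determined by its class in $\mathrm{PGL}_4$. The sections have finite order. So if a section is of this kind at one point, then it is of this kind at every point. We obtain finitely many global decompositions, possibly none. They give morphisms $[F^{(j)}]$ and $[G^{(j)}]$ from $T_1\times T_2$ to the moduli space of binary forms with distinct roots.

Suppose that there is no $j$ for which $[F^{(j)}]$ factors through $T_1$ and $[G^{(j)}]$ factors through $T_2$. This remains true over a product of two general affine curves in $T_1$ and $T_2$. Over such a product neither Kodaira--Spencer class vanishes identically. So $d\geq4$, and after shrinking the curves and passing to a cover, Proposition~\ref{prpSplit} gives a decomposition with both factorization properties. At a general point this decomposition comes from one of the finitely many sections, and by irreducibility it comes from the same section everywhere. This is a contradiction.

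Hence such a $j$ exists. The projective equivalence class of $F(x)+G(y)=0$ depends only on $[F]$ and $[G]$, so the fibres are as stated. Binary cubics with distinct roots have no moduli, so $d\geq 4$.
\end{proof}

\end{document}
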